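# A sharp Osgood criterion for weak uniqueness of nondegenerate stochastic delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulik and Scheutzow proved weak uniqueness for nondegenerate stochastic delay equations whose diffusion coefficient is $\beta$-Hölder in the supremum norm, with $\beta>1/2$. We determine exactly which moduli of continuity guarantee weak uniqueness: they are the moduli $\omega$ with $\int_0^1\rho\,\omega(\rho)^{-4}\,d\rho=\infty$. In particular, uniqueness holds at $\beta=1/2$ and can fail for every $\beta<1/2$. It can fail in dimension one, with no drift and a diffusion coefficient arbitrarily close to $1$.

## 1. Introduction

Fix $r>0$ and let $\mathcal C=C([-r,0],\mathbb R^n)$, with the supremum norm $\|\cdot\|$. For a path $w$, write $w_t=w(t+\cdot)\in\mathcal C$. Matrices carry the Frobenius norm $|\cdot|$. We study

$$dX(t)=b(X_t)\,dt+\sigma(X_t)\,dW(t),\qquad X_0=x\in\mathcal C,\tag{1}$$

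where $W$ is an $m$-dimensional Brownian motion.

### Known results

Without delay, continuity and nondegeneracy of $\sigma$ suffice for uniqueness in law (Stroock and Varadhan [SV]). For general functionals $\sigma$, the benchmark is Theorem 2.1 of Kulik and Scheutzow [KS]. It gives weak existence, uniqueness in law and the Feller property under two assumptions:

- $\sigma$ is uniformly nondegenerate and $\beta$-Hölder with $\beta>1/2$;
- $b$ is continuous, bounded on bounded sets, one-sided Hölder, and of one-sided linear growth.

The authors remark that the Hölder condition on $b$ can be dropped. Hamaguchi and Taguchi [HT] extended the method to locally bounded, locally Hölder and non-uniformly elliptic coefficients.

Other results use special structure. Frikha and Li [FL] treat coefficients depending on particular functionals, such as the running maximum. For the stochastic heat equation with a nondegenerate coefficient acting pointwise, the method of [KS] gives the threshold $3/4$. Han lowered it to $2/3$ [H1] and then proved uniqueness for every positive Hölder exponent [H2].

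To my knowledge, for general nondegenerate $\sigma$ in (1), neither uniqueness at $\beta=1/2$ nor a Hölder continuous counterexample was known. Barlow's nondegenerate examples [B] violate pathwise uniqueness but are unique in law.

### New results

A *modulus* is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Consider the condition

$$\int_0^1\frac{\rho\,d\rho}{\omega(\rho)^4}=\infty.\tag{O}$$

**Theorem A.** Let $b$ be Borel. Suppose that on each ball $B\subset\mathcal C$ the coefficients $b,\sigma$ are bounded, $\sigma\sigma^\top\ge\lambda_BI$ for some $\lambda_B>0$, and
$$|\sigma(x)-\sigma(y)|\le\omega_B(\|x-y\|)$$
for a modulus $\omega_B$ satisfying (O). Then uniqueness in law holds for (1), for every $x\in\mathcal C$.

Suppose in addition that $b$ is continuous, $b(x)\cdot x(0)\le C(1+\|x\|^2)$ and $|\sigma(x)|\le C(1+\|x\|)$. Then a weak solution exists for every $x$, and $(X_t)$ is a time-homogeneous Markov process with the Feller property.

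**Theorem B.** Let $\omega$ be any modulus violating (O), and let $r>0$, $\eta>0$ and $n=m\ge1$. There is $\sigma:\mathcal C\to\mathbb R^{n\times n}$ with
$$|\sigma(x)-I|\le\eta,\qquad|\sigma(x)-\sigma(y)|\le\omega(\|x-y\|)\qquad(x,y\in\mathcal C)$$
such that, for some initial segment, equation (1) with $b=0$ has two weak solutions with different laws.

Theorem A contains [KS, Theorem 2.1], and Theorem B shows that its condition on the modulus cannot be weakened.

**Corollary.** The modulus $\rho^\beta$ guarantees weak uniqueness for nondegenerate delay equations if and only if $\beta\ge1/2$. A modulus equal to $\sqrt\rho\,(\log(1/\rho))^\kappa$ near $0$ does so if and only if $\kappa\le1/4$.

Thus the analogue of Han's theorem [H2] is false for delay equations. We do not address the ergodic rates or the sensitivity estimates of [KS].

### The idea

Detecting a change $\varepsilon$ in the variance takes about $\varepsilon^{-2}$ increments. If the test must survive a uniform perturbation of the path of size $\delta$, each increment should last about $(\delta/\varepsilon)^2$. The test therefore takes time $\delta^2/\varepsilon^4$. With $\varepsilon=\omega(\delta)$, condition (O) says that these times have an infinite sum over geometric scales.

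**Lemma 1.** Let $K\ge2$, $\varepsilon_k=K^{-k}$ and $\rho_k=\max\{\rho\in[0,1]:\omega(\rho)\le\varepsilon_k\}$. Then (O) holds if and only if $\sum_{k\ge1}\rho_k^2\varepsilon_k^{-4}=\infty$.

*Proof.* The series equals $\int_0^1 2\rho\sum_{k\ge1:\,K^k\le1/\omega(\rho)}K^{4k}\,d\rho$. The inner sum is at most $2\omega(\rho)^{-4}$. It is at least $K^{-4}\omega(\rho)^{-4}$ when $\omega(\rho)\le1/K$. ∎

For Theorem A we start, as in [KS], with a controlled companion process and a Girsanov transformation. In [KS] the cost of the control must tend to zero, which fails at $\beta=1/2$. We allow a cost of constant size. We then split the given measure into two halves, each carrying an approximate solution at the next coarser scale, and iterate.

For Theorem B we build a coefficient that relays one bit from infinitely fine scales to a fixed scale in finite time. The error correction adapts the recursive majority scheme of Ling and Scarlett [LS] to links of unequal speeds.

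We use three standard facts about martingale problems with progressively measurable coefficients [SV, §§1.2 and 6.1]:

- Solutions exist when the coefficients are bounded and continuous in the path.
- Martingale properties pass to regular conditional laws at a stopping time.
- A solution up to a stopping time can be continued by a measurable family of solutions.

## 2. Stability of approximate solutions

Fix $T>0$. Let $\Omega=C([-r,T],\mathbb R^n)$ and $\|w\|_t=\sup_{-r\le u\le t}|w(u)|$. Let $a$ be a Borel map from $[0,T]\times\Omega$ to the symmetric matrices such that, for some $\Lambda\ge1$ and some modulus $\omega$,

$$\Lambda^{-1}I\le a\le\Lambda I,\qquad|a(t,w)-a(t,w')|\le\omega(\|w-w'\|_t).\tag{2}$$

An *$\varepsilon$-solution from* $(s,x)\in[0,T]\times\Omega$ is a continuous process $X$, on some filtered probability space, that equals $x$ on $[-r,s]$ and is a martingale on $[s,T]$ with
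$$d\langle X\rangle(t)=\alpha(t)\,dt,\qquad|\alpha(t)-a(t,X)|\le\varepsilon.$$
Let $\mathcal M_\varepsilon(s,x)$ be the set of laws of such processes.

The density $\alpha$ can be chosen as a progressively measurable functional of $X$. The conditioning fact above therefore gives:

**(C)** If $X$ is an $\varepsilon$-solution and $\tau\in[s,T]$ is a stopping time, then the conditional law of $X$ given $\mathcal F_\tau$ lies in $\mathcal M_\varepsilon(\tau,X)$ almost surely.

*Until Proposition 4, assume also that $a$ is Lipschitz in $w$, uniformly in $t$.* The Lipschitz constant will not enter any estimate. By Itô's theory, $\mathcal M_0(s,x)$ has exactly one element $\nu_{s,x}$, which is measurable in $(s,x)$.

Fix a $1$-Lipschitz function $F:\Omega\to[0,1]$ and define
$$\Psi(\varepsilon,s)=\sup\{\mu(F)-\nu_{s',x}(F):\ s\le s'\le T,\ x\in\Omega,\ \mu\in\mathcal M_\varepsilon(s',x)\}.$$
Then $0\le\Psi\le1$, $\Psi$ is nonincreasing in $s$, and $\Psi(\varepsilon,T)=0$. Put $\Psi(\varepsilon,s)=0$ for $s>T$.

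**Proposition 2.** There are $K\ge2\Lambda$ and $c>0$, depending only on $\Lambda$, with the following property. If $0<\varepsilon\le1/(2\Lambda)$, $\delta>0$, $\omega(3\delta)\le\varepsilon$ and $\ell=c\delta^2\varepsilon^{-4}$, then

$$\Psi(\varepsilon,s)\le\tfrac34\Psi(K\varepsilon,s)+\tfrac14\Psi(K\varepsilon,s+\ell)+2\delta\qquad(s\ge0).\tag{3}$$

*Proof.* The right side is nonincreasing in $s$. It therefore suffices to bound $E^PF(X)-\nu_{s,x}(F)$, where $X$ is an $\varepsilon$-solution from $(s,x)$ under a probability $P$, and $s<T$. Since $\alpha\ge(2\Lambda)^{-1}I$, we can write $dX=H\,dW$ with $H=\alpha^{1/2}$ and a Brownian motion $W$. Put $\gamma=\varepsilon^2/\delta^2$ and $c=(15000\Lambda^3)^{-1}$.

**Step 1: a companion process.** Let $Y=x$ on $[-r,s]$, let $R(s)=1$, and solve
$$dY=a(t,Y)^{1/2}(dW+u\,dt),\qquad dR=-R\,u\cdot dW.$$
Here
$$\xi(t)=(X-Y)(t\wedge\tau),\qquad\phi=1-|\xi|^2/\delta^2,\qquad u=8\Lambda\gamma\,\phi^{-1}a(t,Y)^{-1/2}\xi\,\mathbf 1_{t\le\tau},$$
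$$\tau=\inf\{t\ge s:\phi(t)\le\varepsilon\text{ or }R(t)\ge3/2\}\wedge(s+\ell)\wedge T.$$

To construct these processes, first solve the unstopped equation with $\max(\phi,\varepsilon)$ in place of $\phi$; its coefficients are Lipschitz in $Y$. Then define $\tau$, and continue after $\tau$ with $u=0$. We have

$$|\xi|\le\delta,\qquad\varepsilon\le\phi\le1,\qquad0<R\le\tfrac32,\qquad|u|\le\frac{8\Lambda^{3/2}\varepsilon^2}{\delta\phi}.\tag{4}$$

Let $D=H-a(t,Y)^{1/2}$. For $t\le\tau$ we have $|\alpha-a(t,Y)|\le2\varepsilon$. On matrices bounded below by $\lambda I$, the square root is Lipschitz with constant $1/(2\sqrt\lambda)$. Hence $|D|^2\le2\Lambda\varepsilon^2$ for $t\le\tau$.

**Step 2: early stopping has probability at most $1/3$.** On $[s,\tau]$ we have $d\xi=D\,dW-8\Lambda\gamma\phi^{-1}\xi\,dt$. Therefore
$$d\phi=-2\delta^{-2}\xi\cdot D\,dW+\Big(16\Lambda\gamma\frac{1-\phi}{\phi}-\delta^{-2}|D|^2\Big)dt,\qquad d\langle\phi\rangle\le8\Lambda\gamma(1-\phi)\,dt.$$
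By Itô's formula, the drift of $\phi^{-2}$ is at most
$$\Lambda\gamma\big[4\phi^{-3}+(24-32)(1-\phi)\phi^{-4}\big]=4\Lambda\gamma(3\phi^{-3}-2\phi^{-4})\le4\Lambda\gamma(8-\phi^{-2}).$$
The last step uses $z^2(1+3z-2z^2)\le8$ for $z\ge1$. Taking expectations,
$$E^P[\phi(\tau)^{-2}-1]+4\Lambda\gamma\,E^P\!\int_s^\tau\phi^{-2}dt\le32\Lambda\gamma\ell=32\Lambda c\,\varepsilon^{-2}.$$
Both terms on the left are nonnegative, and $\varepsilon\le1/2$. So $P(\phi(\tau)=\varepsilon)\le43\Lambda c$ and $E^P\int_s^\tau\phi^{-2}dt\le8\ell$. By (4),
$$P(R(\tau)=\tfrac32)\le4E^P(R(\tau)-1)^2\le9E^P\!\int_s^\tau|u|^2dt\le4608\Lambda^3c.$$
Our choice of $c$ now gives

$$P\big(\tau<(s+\ell)\wedge T\big)\le\tfrac13.\tag{5}$$

**Step 3: splitting the measure.** Define probability measures
$$Q=R(T)P,\qquad\widetilde Q=(2-R(T))P,$$
so that $P=\frac12Q+\frac12\widetilde Q$. Under $Q$, the process $W+\int u\,dt$ is a Brownian motion, so $Y$ has law $\nu_{s,x}$.

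Put $Y'=X-\xi$. This process equals $Y$ up to $\tau$ and has the increments of $X$ afterwards, when $u=0$. It is thus a $Q$-martingale, with bracket density $a(t,Y')$ before $\tau$ and $\alpha$ after $\tau$. Since $\|Y'-X\|_T\le\delta$, it is a $2\varepsilon$-solution under $Q$.

Next put
$$\widetilde X=\frac{2X-RY'}{2-R}=X+\frac{R}{2-R}\,\xi$$
on $[s,T]$, and $\widetilde X=x$ before $s$. Both $X$ and $RY'$ are $P$-martingales. Hence so is $(2-R)\widetilde X$, which means that $\widetilde X$ is a $\widetilde Q$-martingale. By (4), $\|\widetilde X-X\|_T\le3\delta$.

By Itô's formula, the coefficient of $dW$ in $d\widetilde X$ is
$$\widetilde H=H+\mathbf 1_{t\le\tau}\Big(\frac{R}{2-R}D-\frac{2R}{(2-R)^2}\,\xi u^\top\Big).$$
By (4), $|\xi||u|\le8\Lambda^{3/2}\varepsilon$, so $|\widetilde H-H|\le(3\sqrt{2\Lambda}+96\Lambda^{3/2})\varepsilon$. Also $\|H\|_{\rm op}\le\sqrt{2\Lambda}$. Therefore
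$$|\widetilde H\widetilde H^\top-a(t,\widetilde X)|\le|\widetilde H\widetilde H^\top-HH^\top|+\varepsilon+\omega(3\delta)\le K\varepsilon$$
for some $K=K(\Lambda)\ge2\Lambda$. Thus $\widetilde X$ is a $K\varepsilon$-solution from $(s,x)$ under $\widetilde Q$, and

$$E^{\widetilde Q}F(\widetilde X)-\nu_{s,x}(F)\le\Psi(K\varepsilon,s).\tag{6}$$

**Step 4: conclusion.** Apply (C) under $Q$. Given $\mathcal F_\tau$, the law of $Y$ is $\nu_{\tau,Y}$, and the law of $Y'$ lies in $\mathcal M_{K\varepsilon}(\tau,Y)$. By (5) and $R\le3/2$, we have $Q(\tau<(s+\ell)\wedge T)\le1/2$. Hence

$$E^QF(Y')-\nu_{s,x}(F)\le E^Q\Psi(K\varepsilon,\tau)\le\tfrac12\Psi(K\varepsilon,s)+\tfrac12\Psi(K\varepsilon,s+\ell).\tag{7}$$

Finally, since $F$ is $1$-Lipschitz,
$$E^PF(X)\le\tfrac12\big(E^QF(Y')+\delta\big)+\tfrac12\big(E^{\widetilde Q}F(\widetilde X)+3\delta\big).$$
Together with (6) and (7), this gives (3). ∎

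**Proposition 3.** Assume (O). There is a function $\psi$, depending only on $\Lambda,\omega,T$, with $\psi(\varepsilon)\to0$ as $\varepsilon\to0$, such that
$$|\mu(F)-\nu_{s,x}(F)|\le\psi(\varepsilon)$$
for all $(s,x)$, all $\mu\in\mathcal M_\varepsilon(s,x)$ and all $1$-Lipschitz $F:\Omega\to[0,1]$.

*Proof.* Take $K,c$ from Proposition 2 and $\varepsilon_k,\rho_k$ from Lemma 1. Put $\delta_k=\min(\rho_k/3,\varepsilon_k^2)$ and $\ell_k=c\delta_k^2\varepsilon_k^{-4}\le c$. Then $\sum\delta_k<\infty$, and $\sum\ell_k=\infty$ by Lemma 1.

Let $\beta_k$ be independent Bernoulli variables with mean $1/4$. For $k\ge1$, inequality (3) reads
$$\Psi(\varepsilon_k,s)\le E\,\Psi(\varepsilon_{k-1},s+\beta_k\ell_k)+2\delta_k.$$
Iterate this, and use $\Psi(\cdot,s)\le\mathbf 1_{s<T}$. For $i<j$ we get
$$\Psi(\varepsilon_j,0)\le\Pr\Big(\sum_{k=i+1}^j\beta_k\ell_k<T\Big)+2\sum_{k>i}\delta_k\le\exp\Big(\frac Tc-\frac1{8c}\sum_{k=i+1}^j\ell_k\Big)+2\sum_{k>i}\delta_k.$$
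The second inequality uses $E\exp(-z\beta_k)\le\exp(-z/8)$ for $0\le z\le1$.

The last bound depends only on $\Lambda,\omega,T$. It tends to $0$ when $j\to\infty$ and then $i\to\infty$. Since $\Psi$ is nondecreasing in $\varepsilon$, applying the bound to $F$ and to $1-F$ finishes the proof. ∎

We now drop the Lipschitz assumption.

**Proposition 4.** Under (2) and (O), $\mathcal M_0(s,x)$ has exactly one element $\nu_{s,x}$, and it is measurable in $(s,x)$.

*Proof.* The set is nonempty because $a$ is bounded and continuous in the path. Define
$$a^N_{ij}(t,w)=\inf_{z\in\Omega}\{a_{ij}(t,w+z)+N\|z\|_T\}.$$
The infimum may be taken over a countable dense set, so $a^N$ is Borel. It is symmetric and Lipschitz in $w$, and
$$|a^N(t,w)-a^N(t,w')|\le n\,\omega(\|w-w'\|_t),\qquad|a^N-a|\le n\,\omega(2\Lambda/N).$$
So for large $N$ it satisfies (2) with $2\Lambda$ and $n\omega$. Let $\nu^N_{s,x}$ be the corresponding laws.

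Any $\mu\in\mathcal M_0(s,x)$ is the law of an $n\omega(2\Lambda/N)$-solution for $a^N$. The function $\psi$ of Proposition 3 does not depend on $N$, so $\nu^N_{s,x}\to\mu$ weakly. This proves uniqueness and measurability. ∎

## 3. Proof of Theorem A

**Uniqueness.** Fix $x$, $T$ and $L>\|x\|$. Let $\pi_L$ project a path pointwise onto the closed ball of radius $L$ in $\mathbb R^n$. This map is $1$-Lipschitz, so $a(t,w)=\sigma\sigma^\top(\pi_Lw_t)$ satisfies (2) with a modulus obeying (O).

Let $(X,W)$ solve (1) under $P$, and put $\zeta=T\wedge\inf\{t\ge0:|X(t)|\ge L\}$. The process $\sigma(X_t)^\top a(t,X)^{-1}b(X_t)\mathbf 1_{t\le\zeta}$ is bounded. Girsanov's theorem therefore gives an equivalent measure $P'$ under which $X(\cdot\wedge\zeta)$ is a martingale with bracket $\int_0^{\cdot\wedge\zeta}a(t,X)\,dt$.

Continue this process after $\zeta$ using the kernel $\nu_{\zeta,X}$. The resulting law lies in $\mathcal M_0(0,x)$. By Proposition 4, the $P'$-law of $X(\cdot\wedge\zeta)$ does not depend on the chosen solution. Moreover,
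$$\frac{dP}{dP'}=\exp\Big(\int_0^\zeta a(t,X)^{-1}b(X_t)\cdot dX(t)-\frac12\int_0^\zeta b(X_t)\cdot a(t,X)^{-1}b(X_t)\,dt\Big)$$
is a functional of the stopped path, defined almost surely under that law. So the $P$-law of $X(\cdot\wedge\zeta)$ is also determined. Let $L\to\infty$ and $T\to\infty$.

**Existence and the Feller property.** This part is standard. Under the growth conditions, Itô's formula, the Burkholder–Davis–Gundy inequality and Gronwall's lemma give
$$E\sup_{t\le\zeta}|X(t)|^2\le C_T(1+\|x\|^2)$$
for every process solving (1) up to $\zeta$, with $C_T$ independent of $L$.

The equation with the bounded continuous coefficients $b\circ\pi_L$ and $\sigma\circ\pi_L$ has a weak solution. The moment bound and the local boundedness of $b,\sigma$ make these solutions tight as $L\to\infty$. By continuity of $b,\sigma$, every limit point solves (1).

The same argument applies to solutions started from $x_j\to x$. By uniqueness, their laws converge to the law started from $x$. This gives the Feller property and measurability in $x$. Conditioning at a time $t$ and using uniqueness gives the time-homogeneous Markov property. ∎

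## 4. Two tools for the counterexample

### 4.1 Relaying a bit

Consider *links* indexed by integers $k$, each with a number $d_k>0$. Information travels from larger to smaller $k$.

A *transmission* on link $k$ occupies a half-open time window of length $d_k$. It has an input and an output in $[-1,1]$. For now the outputs are arbitrary. A transmission *fails* if its input is $\pm1$ and its output differs from its input.

An *iterated median* is a variable, or the median of three iterated medians. It is $1$-Lipschitz for the maximum norm.

A *relay* on a finite interval $J$ of integers is a finite set of transmissions on the links in $J$, with disjoint windows on each link, wired as follows.

- Every transmission on link $\max J$ takes the input of the relay as its input.
- On any other link $k$, the input of a transmission is a prescribed iterated median of outputs of already completed transmissions on link $k+1$.
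- The output of the relay is a prescribed iterated median of outputs on link $\min J$.

Put $p=1/48$. We say that a relay has

- *duration* at most $D$ if all its windows lie in one interval of length $D$;
- *width* at most $s$ if, for each link, the windows on that link lie in one interval of length $s$;
- *risk* at most $v$ if there is a family $\mathcal W$ of sets of transmissions, with $\sum_{S\in\mathcal W}p^{|S|}\le v$, having the following property. Whenever the relay's input is $\pm1$ and its output differs from its input, all members of some $S\in\mathcal W$ fail.

A single transmission on link $k$ is a relay with duration and width $d_k$ and risk $p$. We use two operations.

*Series.* Run relays on adjacent intervals of links one after another, feeding each output to the next relay. Durations add, risks add, and the width is the largest of the widths.

*Tripling.* Given a relay with bounds $(D,s,v)$, run three copies with the same input, shifted in time by $0$, $s$ and $2s$. Output the median of their outputs. The windows on each link remain disjoint. A wrong median requires two wrong copies, and different copies use disjoint sets of transmissions. So the new relay has bounds $(D+2s,\,3s,\,3v^2)$.

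**Lemma 5.** Let $\Sigma=\sum_{k\in J}d_k$ and let $l\ge0$ be an integer. There is a relay on $J$ with duration at most $200\cdot3^l\,\Sigma$ and risk at most $16^{-l}p$.

*Proof.* Choose $0<s_0<\min_Jd_k$ and put $s_j=3^js_0$. At stage $j$, call link $k$ *long* if $d_k>s_j$, and let $L_j$ be the number of long links. We partition the other links into $N_j$ intervals, each carrying a relay of width at most $s_j$ and risk at most $p$. Initially $N_0=0$.

To pass to stage $j+1$, note that the existing relays form at most $L_j+1$ runs of adjacent relays. Cut each run into groups of four, with at most one smaller group. Put each group in series and triple it. The result has width at most $s_{j+1}$ and risk at most $3(4p)^2=p$. Finally, give a single transmission to each link that has ceased to be long. Then
$$N_{j+1}\le\tfrac14N_j+\tfrac34(L_j+1)+L_j.$$

With $n_j=(N_j-1)_+$, this implies $s_{j+1}n_{j+1}\le\frac34s_jn_j+6s_jL_j$. Since $\sum_js_jL_j\le\frac32\Sigma$ and $n_0=0$, we obtain $\sum_js_jn_j\le36\Sigma$.

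Let $j_*$ be the first index with $s_{j_*}>36\Sigma$. Then $L_{j_*}=n_{j_*}=0$, so a single relay covers $J$. Its width is at most $s_{j_*}\le108\Sigma$. Its duration is at most
$$\Sigma+\sum_{j<j_*}2s_jN_j\le\Sigma+72\Sigma+s_{j_*}\le181\Sigma.$$
Triple it $l$ more times. This adds at most $108(3^l-1)\Sigma$ to the duration. Each tripling divides the risk bound by at least $16$, since $3v^2\le v/16$ for $v\le p$. ∎

### 4.2 A deviation bound

The next lemma is a martingale form of the Hanson–Wright inequality, proved by the usual Gaussian linearisation.

**Lemma 6.** Let $X$ be a real continuous martingale with $d\langle X\rangle\le2\,dt$. Let $q$ be a bounded Borel kernel supported in $\{(t,s):0\le s<t\le1\}$, with operator norm at most $1/6$ on $L^2[0,1]$. Then $Z=\int_0^1\int_0^tq(t,s)\,dX(s)\,dX(t)$ satisfies
$$E\exp Z\le\exp(8\|q\|_{L^2}^2).$$

*Proof.* Let $V(t)=\int_0^tq(t,s)\,dX(s)$. Since $E\exp(2Z-2\langle Z\rangle)\le1$, the Cauchy–Schwarz inequality gives
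$$(E\exp Z)^2\le E\exp(2\langle Z\rangle)\le E\exp(4\|V\|_{L^2}^2).$$
Take a singular value decomposition $q(t,s)=\sum\lambda_if_i(t)g_i(s)$. Then $\|V\|_{L^2}^2=\sum\lambda_i^2(\int g_i\,dX)^2$.

For deterministic $f$ we have $E\exp\int f\,dX\le\exp\|f\|_{L^2}^2$. Let $\zeta_i$ be independent standard Gaussian variables, independent of $X$. For finite sums,
$$E\exp\Big(4\sum\lambda_i^2\Big(\int g_i\,dX\Big)^2\Big)=E\exp\Big(\sqrt8\sum\lambda_i\zeta_i\int g_i\,dX\Big)\le E\exp\Big(8\sum\lambda_i^2\zeta_i^2\Big).$$
The right side equals $\prod(1-16\lambda_i^2)^{-1/2}$. This is at most $\exp(16\sum\lambda_i^2)$, because $16\lambda_i^2\le1/2$. Conclude by monotone convergence. ∎

## 5. Proof of Theorem B

It suffices to treat $n=1$; in higher dimensions use $\operatorname{diag}(\sigma(x^1),1,\dots,1)$. It also suffices to obtain the modulus $C\omega$ with an absolute constant $C$, because $\omega/C$ also violates (O). Below, $C$ and $C_1$ denote absolute constants, and the scales $\delta_k,\ell_k$ are chosen afresh.

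### Step 1: scales

Take $\varepsilon_k=64^{-k}$ and $\rho_k$ as in Lemma 1, so that $\sum\rho_k^2\varepsilon_k^{-4}<\infty$. Let $m_k$ be the number $\sum_{j\ge1}2^{-|k-j|}\rho_j^2\varepsilon_j^{-4}$, rounded up to an integer power of $2$. Then
$$m_k\ge\rho_k^2\varepsilon_k^{-4},\qquad\sum m_k<\infty,\qquad\tfrac12\le m_{k+1}/m_k\le2.$$
With $M=2^{14}$, put
$$h_k=\varepsilon_k^2m_k,\qquad\delta_k=\varepsilon_k\sqrt{h_k}\ge\rho_k,\qquad\ell_k=Mm_k,\qquad d_k=2\ell_k.$$

Choose $k_1<k_2<\cdots$ with $\sum_{k\ge k_l}d_k\le4^{-l}$, and let $t_l=800(3/4)^l$. By Lemma 5, there is a relay $\mathcal R_l$ on $\{k_l,\dots,k_{l+1}-1\}$ that runs within $[t_{l+1},t_l]$ and has risk at most $16^{-l}p$. Feed the output of $\mathcal R_{l+1}$ into $\mathcal R_l$.

We keep only the relays with $l\ge l_0$, and write $k_*=k_{l_0}$ and $t_*=t_{l_0}$. We take $l_0$ so large that $t_*\le\min(1,r/2)$ and $2\varepsilon_{k_*}\le\eta$. Step 3 imposes one more largeness condition. For $k\ge k_*$ we have $h_k<1$ and $\rho_k\le\delta_k<1$, and hence $\omega(\delta_k)\ge\varepsilon_k$.

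Define the concave modulus
$$\omega_1(\rho)=\sum_{k\ge k_*}\varepsilon_k\min(1,\rho/\delta_k).$$
It satisfies

$$\omega_1\le130\,\omega.\tag{8}$$

Indeed, if $\rho\ge\delta_{k_*}$, then $\omega_1(\rho)\le2\varepsilon_{k_*}\le2\omega(\rho)$. If $\delta_{j+1}\le\rho<\delta_j$ with $j\ge k_*$, then
$$\omega_1(\rho)\le\varepsilon_j\sum_{k\le j}\sqrt{h_j/h_k}+2\varepsilon_{j+1}\le130\,\varepsilon_{j+1}\le130\,\omega(\rho).$$

### Step 2: transmitting through the variance

Inside the window of each transmission $e$ on link $k$, choose an interval $I_e$ of length $\ell_k$ with endpoints in $2h_k\mathbb Z$. Divide it into *cells* $[ih_k,(i+1)h_k]$. Let $\Delta_iw$ be the increment of a path $w$ over cell $i$. Sums over $i$ run over the cells of $I_e$. Define
$$S_e(w)=\frac1{\varepsilon_k\ell_k}\sum_i(-1)^i(\Delta_iw)^2,\qquad\mathrm{out}_e(w)=\max\big(-1,\min(1,4S_e(w))\big).$$

The wiring now defines each input $\mathrm{in}_e(w)$ as an iterated median of outputs on link $k+1$. It is a continuous function of the path before $I_e$ begins. Put
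$$g_k(t,w)=\sum_{e\text{ on link }k}\mathrm{in}_e(w)\,\mathbf 1_{I_e}(t)\sin(\pi t/h_k),\qquad a(t,w)=1+\sum_{k\ge k_*}\varepsilon_kg_k(t,w).$$
The functional $a$ is nonanticipating and continuous in $w$, and $|a-1|\le2\varepsilon_{k_*}$. The sine vanishes at the endpoints of each $I_e$, so

$$|g_k|\le1,\qquad|g_k(t,w)-g_k(t',w)|\le\pi|t-t'|/h_k.\tag{9}$$

### Step 3: an autonomous coefficient

We use the initial segment
$$x(u)=\big((u+r/2)_+\big)^{1/4},\qquad-r\le u\le0.$$
Its cusp will serve as a clock. Let $G$ be the set of continuous paths $w$ with $w_0=x$ such that

- $|w(t)-w(t')|\le|t-t'|^{1/4}$ for all $t,t'\in[0,t_*]$;
- $\sum_i(\Delta_iw)^2\le4\ell_k$ for every $k\ge k_*$ and every transmission on link $k$.

If $l_0$ is large, then every continuous process with $X_0=x$ that is a martingale on $[0,\infty)$ with $d\langle X\rangle\le2\,dt$ satisfies

$$P(X\notin G)\le\tfrac18.\tag{10}$$

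For the first condition, write $X$ as a time-changed Brownian motion and use the $1/3$-Hölder continuity of Brownian paths. The probability of a violation tends to $0$ as $t_*\to0$, uniformly in $X$.

For the second condition, $\sum_i((\Delta_iX)^2-\Delta_i\langle X\rangle)$ has mean $0$ and variance at most $8h_k\ell_k$. So a given transmission violates it with probability at most $2h_k/\ell_k\le\varepsilon_k^2$. Link $k$ has at most $1/\ell_k\le2^k/m_1$ transmissions, and $\sum_{k\ge k_*}2^k\varepsilon_k^2\to0$ as $l_0\to\infty$. We fix $l_0$ so that (10) holds.

We claim that

$$|a(t,w)-a(t',w')|\le C_1\,\omega_1(\|w_t-w'_{t'}\|)\qquad(w,w'\in G,\ \ t,t'\in[0,t_*]).\tag{11}$$

First let $e$ be a transmission on link $k$ completed by time $t$. By Cauchy–Schwarz and the definition of $G$,
$$|S_e(w)-S_e(w')|\le\frac{2\|w-w'\|_t\sqrt{\ell_k/h_k}\cdot4\sqrt{\ell_k}}{\varepsilon_k\ell_k}=\frac{8\|w-w'\|_t}{\delta_k}.$$
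Iterated medians are $1$-Lipschitz and $\delta_k\le C\delta_{k+1}$. Hence

$$|a(t,w)-a(t,w')|\le C\omega_1(\|w-w'\|_t).\tag{12}$$

Next, (9) and the inequalities $\min(1,z)\le\min(1,z^{1/4})$ and $h_k^{1/4}\ge\delta_k$ give

$$|a(t,w)-a(t',w)|\le\pi\,\omega_1(|t-t'|^{1/4}).\tag{13}$$

Now let $t'\le t$ and $\rho=\|w_t-w'_{t'}\|$. Evaluating both segments at $-r/2-t'$ gives $(t-t')^{1/4}\le\rho$. For $0\le u\le t'$, it follows that
$$|w(u)-w'(u)|\le|w(u)-w(u+t-t')|+|w_t(u-t')-w'_{t'}(u-t')|\le2\rho.$$
So (13), together with (12) at time $t'$, proves (11).

We extend to all of $\mathcal C$ by McShane's formula. Let $A(y)$ be the number
$$\inf\{a(t,w)+C_1\omega_1(\|y-w_t\|):\ t\in[0,t_*],\ w\in G\},$$
truncated to the interval $[1-2\varepsilon_{k_*},1+2\varepsilon_{k_*}]$. Since $\omega_1$ is subadditive, $A$ has modulus $C_1\omega_1$ on $\mathcal C$. By (11),

$$A(w_t)=a(t,w)\qquad(w\in G,\ 0\le t\le t_*).\tag{14}$$

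Set $\sigma=\sqrt A$. Then $|\sigma-1|\le\eta$, and by (8) $\sigma$ has modulus $C\omega$. It remains to find two solutions started from $x$.

### Step 4: inserting a bit at a fine scale

Fix $\theta\in\{-1,1\}$ and $l\ge l_0$. Define $a^{l,\theta}$ in the same way as $a$, but with the input of $\mathcal R_l$ replaced by $\theta$. Only the inputs on link $k_{l+1}-1$ change, so

$$|a^{l,\theta}-a|\le2\varepsilon_{k_{l+1}-1}.\tag{15}$$

Let $X=X^{l,\theta}$ have initial segment $x$ and be a continuous martingale with
$$d\langle X\rangle(t)=\big[A(X_t)+a^{l,\theta}(t,X)-a(t,X)\big]dt.$$
Such a process exists, because the coefficient is nonanticipating, continuous in the path, and takes values in $[1/2,2]$. By (14), on the event $\{X\in G\}$ its bracket density equals $a^{l,\theta}(t,X)$ throughout $[0,t_*]$.

For a transmission $e$ on link $k$, define its noise by
$$Z_e=\frac1{\varepsilon_k\ell_k}\sum_i(-1)^i\big((\Delta_iX)^2-\Delta_i\langle X\rangle\big).$$
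On $\{X\in G\}$,
$$S_e(X)-Z_e=\frac1{\varepsilon_k\ell_k}\sum_i(-1)^i\int_{ih_k}^{(i+1)h_k}a^{l,\theta}(t,X)\,dt.$$
We evaluate this term by term. Inputs now refer to the modified wiring, for which (9) still holds.

- The constant $1$ contributes $0$.
- Link $k$ contributes exactly $(2/\pi)\,\mathrm{in}_e$.
- The links $j>k$ contribute at most $\sum_{j>k}\varepsilon_j/\varepsilon_k=1/63$ in absolute value.
- For a link $j<k$, pair consecutive cells and use (9). Its contribution is at most $\frac\pi2\frac{\varepsilon_jh_k}{\varepsilon_kh_j}\le\frac\pi2\,32^{-(k-j)}$ in absolute value. These bounds sum to at most $\pi/62$.

Since $2/\pi-1/63-\pi/62>1/2$, an input $\pm1$ with $|Z_e|\le1/4$ gives $\pm S_e(X)>1/4$, and so the correct output. Therefore:

$$\text{on }\{X\in G\},\text{ a transmission }e\text{ can fail only if }|Z_e|>\tfrac14.\tag{16}$$

### Step 5: simultaneous failures are rare

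We show that every finite set $S$ of transmissions satisfies

$$P\big(|Z_e|>\tfrac14\text{ for all }e\in S\big)\le p^{|S|}.\tag{17}$$

By Itô's formula, $Z_e$ is a double integral as in Lemma 6. Its kernel $q_e(t,s)$ equals $2(-1)^i/(\varepsilon_k\ell_k)$ when $s<t$ both lie in cell $i$ of $I_e$, and vanishes otherwise. Hence
$$\|q_e\|_{L^2}^2=\frac{2h_k}{\varepsilon_k^2\ell_k}=\frac2M.$$

These kernels are pairwise orthogonal. On a single link, their supports are disjoint. Suppose instead that $e$ is on link $k$ and $e'$ is on link $j<k$. Then $2h_k$ divides $h_j$, so each pair of cells $(2i,2i+1)$ of $e$ lies in one interval of the grid $h_j\mathbb Z$. On the two corresponding triangles, $q_{e'}$ takes one constant value while $q_e$ takes opposite values.

A signed sum of distinct kernels on link $k$ is block diagonal, and each block has Hilbert–Schmidt norm at most $2h_k/(\varepsilon_k\ell_k)=2\varepsilon_k/M$. So for any choice of signs, $q=24\sum_{e\in S}\pm q_e$ satisfies
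$$\|q\|_{\rm op}\le\frac{48}M\sum_k\varepsilon_k\le\frac16,\qquad8\|q\|_{L^2}^2=\frac9{16}|S|.$$

On the event in (17), some choice of signs gives $24\sum_{e\in S}\pm Z_e\ge6|S|$. By Lemma 6, Markov's inequality and a union bound over the signs, the probability of that event is at most
$$\big(2\exp(-6+9/16)\big)^{|S|}\le48^{-|S|}.$$
This proves (17).

### Step 6: two different laws

Let $\Theta(w)$ be the output of the last relay $\mathcal R_{l_0}$. It is a continuous function of the path, and it does not depend on $l$ or $\theta$.

The series $\mathcal R_l,\mathcal R_{l-1},\dots,\mathcal R_{l_0}$ has input $\theta$ and risk at most $p\sum_{j\ge0}16^{-j}<1/8$. By (16), (17) and the definition of risk,
$$P\big(X^{l,\theta}\in G,\ \Theta(X^{l,\theta})\ne\theta\big)\le\tfrac18.$$
With (10), this gives $P(\Theta(X^{l,\theta})=\theta)\ge3/4$ for every $l\ge l_0$.

The bracket densities are at most $2$, so the laws of $X^{l,\theta}$ are tight in $C([-r,\infty))$. Let $P^\theta$ be a limit point as $l\to\infty$. The function $A$ is bounded and continuous, and the perturbation (15) tends to $0$ uniformly. Hence under $P^\theta$ the coordinate process has initial segment $x$ and is a martingale with bracket $\int_0^\cdot A(X_t)\,dt$. It therefore solves $dX(t)=\sigma(X_t)\,dW(t)$, with the Brownian motion $W=\int_0^\cdot\sigma(X_t)^{-1}dX(t)$.

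The sets $\{\Theta=1\}$ and $\{\Theta=-1\}$ are closed and disjoint. By the portmanteau theorem,
$$P^{+1}(\Theta=1)\ge\tfrac34,\qquad P^{-1}(\Theta=-1)\ge\tfrac34.$$
Thus $P^{+1}\ne P^{-1}$. ∎
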